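\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\subs}{\subseteq}
\newcommand{\To}{\Rightarrow}
\newcommand{\cT}{\mathcal{T}}

\title{Powers of paths in digraphs with bounded independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the vertex set of every digraph with independence number $\alpha$ can be partitioned into $2^{O_\alpha(k)}$ $k$-th powers of directed paths. This is a Gallai--Milgram theorem for powers of paths, and the exponential dependence on $k$ is necessary. We also show that such a digraph on $n$ vertices contains the $k$-th power of a directed path on $\Omega(n/(k4^k\alpha^{4k}))$ vertices. These results extend theorems of Dragani\'c et al.\ and of Gir\~ao, Kor\'andi and Scott about tournaments.
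\end{abstract}

\section{Introduction}

One of the oldest results on directed graphs is R\'edei's theorem that every tournament has a directed Hamilton path. Its general form is due to Gallai and Milgram \cite{GM}: if a digraph has independence number at most $\alpha$, meaning that any $\alpha+1$ vertices span an edge, then its vertex set can be partitioned into at most $\alpha$ directed paths. In particular, one of these paths covers at least a $1/\alpha$ fraction of the vertices.

Here we study the corresponding statements for powers of paths. The $k$-th power of a directed path, or a \emph{$k$-path} for short, is a sequence of distinct vertices $v_1,\dots,v_\ell$, with $\ell\ge1$, such that $v_iv_j$ is an edge whenever $i<j\le i+k$. Following work of Yuster \cite{Y}, it was proved by Dragani\'c, Dross, Fox, Gir\~ao, Havet, Kor\'andi, Lochet, Munh\'a Correia, Scott and Sudakov \cite{DDF} that every $n$-vertex tournament has a $k$-path of length $n/(2^{4k+6}k)$, and that for large $n$ one cannot guarantee length $k(k+1)n/2^k$. Gir\~ao, Kor\'andi and Scott \cite{GKS} then showed that every tournament can be partitioned into at most $2^{10^5k}$ $k$-paths.

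Less is known when edges may be missing. A theorem of Bustamante, Corsten, Frankl, Pokrovskiy and Skokan \cite{BCFPS} gives a bounded partition for \emph{undirected} graphs of bounded independence number. In \emph{acyclic} digraphs of bounded independence number, a single $k$-path of linear length was found by Gishboliner, Jin and Sudakov \cite{GJS}, confirming a conjecture of Mubayi and Suk \cite{MS} on ordered Ramsey numbers, and an essentially tight bound was given by Gir\~ao, Janzer and Janzer \cite{GJJ}. Removing such paths one at a time gives a partition into $O(\log n)$ parts. As far as we know, no bound independent of $n$ was available for any $k,\alpha\ge2$, even in the acyclic case. Our main result provides one for all digraphs.

\begin{thm}\label{thm:main}
For every $\alpha\ge1$ there is a constant $C_\alpha$ such that, for every $k\ge1$, the vertex set of any digraph with independence number at most $\alpha$ can be partitioned into at most $2^{C_\alpha k}$ $k$-paths.
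\end{thm}

By the construction in \cite{DDF}, this is best possible up to the value of $C_\alpha$. The proofs for tournaments rest on median orderings, in which every vertex has many inneighbours just before it and many outneighbours just after it. This fails for $\alpha\ge2$, where many vertices may have no edge at all from their inneighbourhood to their outneighbourhood. We replace the ordering by a potential on large vertex sets. We then cover the digraph in stages, each using only vertices that cannot be inserted into the earlier ones, and a Ramsey theorem for trees bounds the number of stages.

For a single path, we can also control the dependence on $\alpha$.

\begin{thm}\label{thm:long}
Every $n$-vertex digraph with independence number at most $\alpha$ contains a $k$-path on at least $n/(10^9k4^k\alpha^{4k})$ vertices.
\end{thm}

For tournaments this replaces the $16^k$ of \cite{DDF} by $4^k$. We claim no novelty for that case, since the bound $n/2^{(2+o(1))k}$ is already quoted in \cite{GKS}. The exponent of $\alpha$ has the right order, by the following standard example (see \cite{GJS,GJJ}). For fixed $k\ge2$ there are $K_{k+1}$-free graphs on $\alpha^{k/2+1-o(1)}$ vertices with independence number at most $\alpha$ \cite{Sp}. Place many oriented copies of such a graph in a row, and add all edges from earlier to later copies. A $k$-path has at most $k$ vertices in each copy.

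We do not determine the best constant in the exponent, even for tournaments. Our $C_\alpha$ is also very large, and we could not decide whether Theorem~\ref{thm:main} holds with $(2\alpha)^{O(k)}$ paths.

Theorem~\ref{thm:long} is proved in Section~\ref{sec:long}, and Theorem~\ref{thm:main} in Sections~\ref{sec:potential}--\ref{sec:partition}.

\section{A long path}\label{sec:long}

Throughout the paper, $D$ is a digraph with vertex set $V$ and independence number at most $\alpha$. We may assume that it has no loops and at most one edge between any two vertices. We write $X\to Y$ if all edges from $X$ to $Y$ are present, and $d(X,Y)$ for the proportion of pairs $(x,y)\in X\times Y$ such that $xy$ is an edge. Here $X$ and $Y$ need not be disjoint.

By Tur\'an's theorem, every nonempty set $X$ induces a graph of average degree at least $|X|/\alpha-1$. Passing repeatedly to the in- or outneighbourhood of a vertex of maximum degree, we see that any $(2\alpha)^{k-1}$ vertices contain a transitive tournament of size $k$.

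Our first lemma is a capacitated version of the bound $2\alpha$ on the fractional domination number, due to Harutyunyan, Le, Newman and Thomass\'e \cite{HLNT}. For a function $f$ on $V$, let $f(X)=\sum_{v\in X}f(v)$.

\begin{lem}\label{lem:kernel}
For every $U\subs V$ and $t>0$ there is a function $f\colon V\to[0,1]$ supported on $U$ such that $f(V)\le2\alpha t$, and $f(N^+(v))\ge t-1$ for every $v\in U$ with $f(v)<1$.
\end{lem}
\begin{proof}
For $f\in[0,1]^U$, put $F(v)=f(N^+(v))+f(v)/2$. Consider the continuous map that replaces each $f(v)$ by the point of $[0,1]$ closest to $f(v)+t-F(v)$. By Brouwer's theorem it has a fixed point $f$. Then $F(v)\ge t$ if $f(v)<1$, and $F(v)\le t$ if $f(v)>0$. Hence
\[ t f(V)\ge\sum_{v\in U}f(v)F(v)=\sum_{uv\in E(D)}f(u)f(v)+\frac12\sum_v f(v)^2\ge\frac{f(V)^2}{2\alpha}, \]
where the last step is the Motzkin--Straus inequality \cite{MSt}.
\end{proof}

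\begin{lem}\label{lem:layers}
Let $0<\eta\le1/20$ and $t\ge16\alpha/\eta^3$. There are disjoint sets $S_1,\dots,S_r$, where $r\ge\eta|V|/(20\alpha^2t)-2$, such that $(1-3\eta)t\le|S_i|\le2(1+\eta)\alpha t$, and every vertex of $S_{i+1}$ has at least $(1-3\eta)t$ outneighbours in $S_i$.
\end{lem}
\begin{proof}
Let $\gamma=\eta/(8\alpha)$. We maintain a set $U_i$ and a function $f_i\colon V\to[0,1]$ with $f_i(V)\le2\alpha t$ such that
\begin{equation}\label{eq:inv}
f_i(v)\le\gamma\quad\text{and}\quad f_i(N^+(v))\ge(1-2\eta)t\qquad\text{for all }v\in U_i.
\end{equation}
To start, obtain $f_1$ by applying Lemma~\ref{lem:kernel} to $V$, and let $U_1=\{v:f_1(v)\le\gamma\}$.

At step $i$, apply Lemma~\ref{lem:kernel} to $U_i$ to get a function $g$. Put each $v\in V$ in $S_i$ independently with probability $f_i(v)$. Call $v\in U_i$ \emph{bad} if it lies in $S_i$ or has fewer than $(1-3\eta)t$ outneighbours in $S_i$. By \eqref{eq:inv} and Chebyshev's inequality, this has probability at most $\gamma+2/(\eta^2t)\le2\gamma$, so the expected $g$-weight of the bad vertices is at most $\eta t/2$. Also, $|S_i|>2(1+\eta)\alpha t$ with probability less than $1/2$. We can therefore fix $S_i$ of size at most $2(1+\eta)\alpha t$ for which the bad vertices have weight at most $\eta t$. Let $f_{i+1}$ be zero on the bad vertices and equal to $g$ elsewhere, and let $U_{i+1}=\{v\in U_i\setminus S_i:g(v)\le\gamma\}$. This preserves \eqref{eq:inv}.

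The set $S_{i+1}$ will consist of vertices of $U_i$ that are not bad, which gives the disjointness and the degree condition. Each step removes at most $3\alpha t+2\alpha t/\gamma\le20\alpha^2t/\eta$ vertices, so $U_{i+1}$ is nonempty while $i+1<\eta|V|/(20\alpha^2t)$. For such $i$ we have $f_{i+1}\ne0$, so some vertex of $U_i$ is not bad, and $|S_i|\ge(1-3\eta)t$.
\end{proof}

The next lemma is modelled on the book algorithm of Campos, Griffiths, Morris and Sahasrabudhe \cite{CGMS}, in the form given by Gupta, Ndiaye, Norin and Wei \cite{GNNW}.

\begin{lem}\label{lem:book}
Let $k,h\ge1$ be integers, let $p>0$, and let $X,Y\subs V$ with $Y\ne\emptyset$. Write $d(x)=d(\{x\},Y)$. If $E=\sum_{x\in X}(d(x)^h-p^h)>(2\alpha)^{k-1}-1$, then $X$ contains a transitive tournament of size $k$ with at least $p^k\alpha^{-\binom k2/h}|Y|$ common outneighbours in $Y$.
\end{lem}
\begin{proof}
Deleting the vertices with $d(x)<p$ only increases $E$, so assume there are none. As $E>0$, this settles the case $k=1$. For $k\ge2$, let $\Phi=\sum_{x\in X}d(x)^h$ and $Y_x=Y\cap N^+(x)$, and define
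\[ E_x=\sum_{x'}\bigl(d(\{x'\},Y_x)^h-p^h/\alpha\bigr), \]
where $x'$ ranges over all neighbours of $x$ in $X$. The common inneighbourhood in $X$ of $h$ independent random vertices of $Y$ has expected size $\Phi$. By Tur\'an's theorem and convexity, its expected number of ordered adjacent pairs is at least $\Phi^2/\alpha-\Phi$. Thus
\[ \sum_{x\in X}d(x)^hE_x\ge\Phi^2/\alpha-\Phi-\Phi|X|p^h/\alpha=\Phi\,(E/\alpha-1), \]
and $E_x\ge E/\alpha-1$ for some $x$. Either the inneighbours or the outneighbours of $x$ contribute at least $E_x/2>(2\alpha)^{k-2}-1$ to $E_x$. Apply induction to this set, with $Y_x$ and $p\alpha^{-1/h}$ in place of $Y$ and $p$, and add $x$ to the resulting tournament.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Apply Lemma~\ref{lem:layers} with $\eta=1/(20k)$ and $t=10^5k4^k\alpha^{4k-2}$. Let $h=1$ if $\alpha=1$, and $h=\lceil k/2\rceil$ otherwise, so that both $(2\alpha)^{h-1}$ and $\alpha^{\binom k2/h}$ are at most $\alpha^{k-1}$. Let $p=(1-5\eta)/(2\alpha)$ and $N=30k(2\alpha)^{k+h-1}$, and note that $(1-5\eta)^k\ge3/4$.

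Every $x\in S_{i+1}$ has $d(\{x\},S_i)\ge(1+\eta)p$. So if $X\subs S_{i+1}$ has size at least $N$ and $Y=S_i$, then $E\ge N\eta p^h>(2\alpha)^{k-1}$. By Lemma~\ref{lem:book}, $X$ contains a transitive tournament of size $k$ with at least $(2\alpha)^{-k}\alpha^{1-k}t/2\ge N$ common outneighbours in $S_i$. Starting from $S_r$ and repeating this, we find transitive tournaments $B_r\to B_{r-1}\to\dots\to B_1$ of size $k$, with $B_i\subs S_i$.

These form a $k$-path on $kr\ge z-2k$ vertices, where $z=n/(400\alpha^2t)$. It suffices to find $z/4$ vertices, so we are done if $z\ge4k$. If $1\le z<4k$, then a transitive tournament of size $k$ will do, and if $z<1$, then a single vertex will.
\end{proof}

\section{Absorbers and a potential}\label{sec:potential}

From now on $\alpha$ is fixed, and all constants may depend on it. Let $\eps\le1/(4(\alpha+1)^2)$ be a positive constant, to be specified in Section~\ref{sec:partition}, and let $t_0=(2\alpha)^{2k}$. We write $a\ll b$ to mean that $b$ is at least a sufficiently large constant power of $a$. All our parameters can be obtained from $t_0$ by taking a bounded number of such powers, so they are all $2^{O(k)}$.

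A \emph{block} is a transitive tournament on $2k$ vertices. Any $t_0$ vertices contain one. A \emph{chain} is a sequence of disjoint blocks $B_1\to B_2\to\cdots$, in each of which $k$ vertices are marked as \emph{spare}. A chain spans a $k$-path even after any set of spare vertices is deleted.

We write $A\To_tA'$ \emph{via $Z$} if for all $2k$-sets $L\subs A$ and $R\subs A'$, at least $t$ vertices $z\in Z$ satisfy $L\to z\to R$. We call this a \emph{link}, and take $Z=V$ when $Z$ is not mentioned. Links are preserved under passing to subsets of $A$ and $A'$. We find them by dependent random choice (see \cite{FS}).

\begin{lem}\label{lem:link}
There is an integer constant $c\ge2$ such that if $t\ge t_0$, $|X|,|Y|\ge t^c$ and $d(X,Y)\ge\eps$, then there are $t$-sets $A\subs X$ and $A'\subs Y$ with $A\To_tA'$ via $X$. In particular, there are blocks $B\subs X$ and $B'\subs Y$ with $B\to B'$.
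\end{lem}
\begin{proof}
By averaging, we may assume that $|X|=|Y|=n=t^c$. Let $\beta=\eps/(12\alpha)$. At least $\eps n/2$ vertices of $X$ have at least $\eps n/2$ outneighbours in $Y$. By Tur\'an's theorem, at most $\alpha(2\beta n+1)\le\eps n/4$ vertices of $X$ have fewer than $\beta n$ inneighbours in $X$. So there are at least $\beta^3n^3$ paths $x\to z\to y$ with $x,z\in X$ and $y\in Y$.

Choose $8k$ independent random vertices of $X$. Let $A$ be their common inneighbourhood in $X$, and $A'$ their common outneighbourhood in $Y$. By convexity, $\mathbb E\,|A||A'|\ge\beta^{24k}n^2$, so $\mathbb E\min(|A|,|A'|)\ge\beta^{24k}n\ge t+1$ when $c$ is large. The expected number of pairs of $2k$-sets $L\subs A$ and $R\subs A'$ that violate the definition of a link is at most $n^{4k}(t/n)^{8k}\le1$. Deleting from $A$ one vertex of each such $L$ leaves two sets of size at least $t$, for some outcome.

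For the last statement, take a block $B'\subs A'$, and a block $B$ among its at least $t$ common inneighbours in $X$.
\end{proof}

We will often combine this lemma with the following two facts.
\begin{enumerate}[(F1)]
\item If $X_0,\dots,X_\alpha$ have size at least $t_0$, then $d(X_i,X_j)\ge2\eps$ for some $i\ne j$.
\item If $\ell$ is a constant and $t_0\le t\ll|X|$, then $X$ contains $t$-sets $A_1\To_t\dots\To_tA_\ell$, with all links via $X$.
\end{enumerate}
For (F1), note that independent random vertices $x_i\in X_i$ are distinct with probability at least $1/2$, and then two of them are adjacent. In particular $d(X,X)\ge\eps$ whenever $|X|\ge t_0$, so (F2) follows by applying Lemma~\ref{lem:link} repeatedly, each time inside the last set found.

Our first step in the proof of Theorem~\ref{thm:main} is to remove absorbers, which we borrow from \cite{GKS}. Let $K=t_0^c$. An \emph{absorber} is a vertex set $H$ with a $K$-subset $Q$ such that, for any disjoint transitive tournaments $L,R\subs Q$ of size $k$, there is a $k$-path with vertex set $H$ that starts with $L$ and ends with $R$.

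\begin{lem}\label{lem:absorb}
Any union of disjoint absorbers can be partitioned into at most $\alpha$ $k$-paths.
\end{lem}
\begin{proof}
Draw an edge from $(H,Q)$ to $(H',Q')$ if there are blocks $B\subs Q$ and $B'\subs Q'$ with $B\to B'$. By (F1) and Lemma~\ref{lem:link}, this digraph has independence number at most $\alpha$, so the Gallai--Milgram theorem splits it into at most $\alpha$ paths. In each absorber, choose disjoint $k$-subsets $L$ and $R$ of the blocks witnessing its incoming and outgoing edges (using an arbitrary block if there is no such edge). Then concatenate the corresponding $k$-paths.
\end{proof}

\begin{lem}\label{lem:acyclic}
Let $K\ll s$. If $D$ has no absorber, then the relation $\To_s$ on the $s$-subsets of $V$ is acyclic.
\end{lem}
\begin{proof}
Choose $K\ll u\ll t\ll s$, and say that $X$ is \emph{joined} to $Y$ if $A\To_tA'$ for some $t$-sets $A\subs X$ and $A'\subs Y$. If the relation has a cycle, then there are $s$-sets $A_0\To_s\dots\To_sA_r$ with $r\ge1$ such that $A_r$ is joined to $A_0$. Take $r$ minimal. Then $A_j$ is not joined to $A_i$ for $1\le i<j\le r$.

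On $\{1,\dots,r\}$, draw an edge from $i$ to $j+1$ if $i=j$, or if $i<j$ and $A_i$ is joined to $A_j$. Let $f(a)$ be the largest index that can be reached from $1$ in at most $a$ steps. If $f(\alpha)<r$, then $f(0)<\dots<f(\alpha)$. By (F1) and Lemma~\ref{lem:link}, some $A_{f(a)}$ is joined to some $A_{f(b)}$ with $a\ne b$, and necessarily $a<b$. But then $f(a+1)>f(b)$, which is absurd. So $f(\alpha)=r$. Following a shortest path from $1$ to $r$, and shrinking each set to the $t$-subset used by the corresponding link, we obtain $t$-sets
\[ Y_0\To_tY_1\To_t\dots\To_tY_\ell\To_tY_0\qquad\text{with }1\le\ell\le2\alpha+1. \]

By (F2), $Y_0$ contains blocks $B^-,B^+$ and a $u$-set $Z$ with $B^-\to Z\to B^+$. Theorem~\ref{thm:long}, applied with $4k$ in place of $k$, gives a chain $P$ of $K$ blocks in $Z$. Let $Q$ be a set of $K$ spare vertices of $P$. Next, greedily choose a chain $P'$ from $B^+$ to $B^-$ that is disjoint from $P$: take one block in each of $Y_1,\dots,Y_\ell$, and then one connecting block for each link. Halving its blocks splits $P'$ into two $k$-paths $P'_1$ and $P'_2$. For any disjoint transitive tournaments $L,R\subs Q$ of size $k$, the sequence
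\[ L,\quad P'_1,\quad P-(L\cup R),\quad P'_2,\quad R \]
is a $k$-path. So $P\cup P'$ is an absorber, a contradiction.
\end{proof}

We delete a maximal collection of disjoint absorbers, and cover it using Lemma~\ref{lem:absorb}. \emph{From now on, we may therefore assume that $D$ has no absorber.} Fix $s$ as in Lemma~\ref{lem:acyclic}. There is an integer-valued potential $\phi$ on the $s$-subsets of $V$ such that $\phi(A)<\phi(A')$ whenever $A\To_sA'$. For $|X|\ge s$, let $I(X)$ be the smallest real interval containing $\phi(A)$ for all $s$-sets $A\subs X$. We write $I<I'$ if $\max I<\min I'$. The definition and Lemma~\ref{lem:link} give the following.
\begin{enumerate}[(F1)]\setcounter{enumi}{2}
\item If $A\To_tA'$ and $|A|,|A'|,t\ge s$, then $I(A)<I(A')$. In particular, the sets in (F2) have increasing, disjoint intervals when $t\ge s$.
\item If $|X|,|Y|\ge s^c$ and $I(X)<I(Y)$, then $d(Y,X)<\eps$.
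\end{enumerate}

\section{Routes}\label{sec:routes}

The potential assigns positions to large sets, but not to single vertices. The next lemma partly makes up for this. Given a half-integer $\theta$, call a set $X$ \emph{$\theta$-low} if $\max I(X)<\theta$, and \emph{$\theta$-high} if $\min I(X)>\theta$. Fix $\Delta$ with $s\ll\Delta$.

\begin{lem}\label{lem:cut}
For every half-integer $\theta$ there is a partition $V=V^-_\theta\cup V^+_\theta$ such that $V^-_\theta$ contains no $\theta$-high $\Delta$-set, and $V^+_\theta$ contains no $\theta$-low $\Delta$-set.
\end{lem}
\begin{proof}
Choose $s\ll t_1\ll\dots\ll t_{\alpha+1}\ll\Delta$, and let $Y_1=V$. If $Y_i$ contains a low $t_i$-set, let $A_i$ be one with $\min I(A_i)$ as large as possible, and let $Y_{i+1}$ consist of the vertices of $Y_i$ with fewer than $\eps t_i$ outneighbours in $A_i$.

Suppose that $A_1,\dots,A_{\alpha+1}$ are all defined. For $i<j$ we have $d(A_j,A_i)<\eps$, so (F1) gives $i<j$ with $d(A_i,A_j)\ge2\eps$. Then at least $\eps t_j$ vertices of $A_j$ have at least $\eps t_i$ inneighbours in $A_i$. Among them we can find $t_i$-sets $X,X'$ with $I(X)<I(X')$. By (F4), $\max I(X)\ge\min I(A_i)$. So $X'$ is a low $t_i$-subset of $Y_i$ with $\min I(X')>\min I(A_i)$, a contradiction.

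Hence some $Y_i$ with $i\le\alpha+1$ has no low $t_i$-set, and we take it as $V^+_\theta$. If its complement contained a high $\Delta$-set, then at least $\Delta/\alpha$ vertices of this set would each have at least $\eps t_j$ outneighbours in the same $A_j$. This contradicts (F4).
\end{proof}

\begin{lem}\label{lem:hall}
Let $\Delta\ll t'$, and let $X_1,\dots,X_r$ be $t'$-sets with $I(X_1)<\dots<I(X_r)$. Then there are disjoint sets $X_i'\subs X_i$ of size $\lfloor t'/2\rfloor$.
\end{lem}
\begin{proof}
Choose $\Delta\ll\Delta'\ll t'$ and half-integers $\theta_0<\dots<\theta_r$ with $I(X_i)\subs(\theta_{i-1},\theta_i)$. The set $Y_i=X_i\cap V^+_{\theta_{i-1}}\cap V^-_{\theta_i}$ has size at least $t'-2\Delta$. On the other hand, $Z_\ell=V^-_{\theta_\ell}\cap V^+_{\theta_{\ell+1}}$ has size less than $\Delta'$. Indeed, otherwise it contains $\Delta$-sets $X,X'$ with $I(X)<I(X')$, and then $X$ is $\theta_{\ell+1}$-low or $X'$ is $\theta_\ell$-high.

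A vertex of $Y_i\cap Y_j$ with $i<j$ lies in $V^-_{\theta_i}\cap V^+_{\theta_{j-1}}$, and hence in some $Z_\ell$ with $i\le\ell<j-1$. Therefore
\[ \Bigl|\bigcup X_i\Bigr|\ge\sum_i|Y_i|-\sum_\ell|Z_\ell|\ge r(t'-2\Delta-\Delta')\ge rt'/2. \]
The same argument applies to every subfamily, so the result follows from Hall's theorem.
\end{proof}

A \emph{$t$-route} is a sequence of $t$-sets $A_1\To_tA_2\To_t\cdots$, called its \emph{stations}. Let $w=2\alpha(\alpha+1)$. It is important that the number of routes in the next lemma depends on $\alpha$ only. The comparison of path weights in its proof is a weighted form of an argument from \cite{GJS,GJJ}.

\begin{lem}\label{lem:routes}
Let $\Delta\le t\ll t'$, and let $X_1,\dots,X_r$ be $t'$-sets with $I(X_1)<\dots<I(X_r)$. There are disjoint sets $X'_i\subs X_i$ and at most $w$ $t$-routes such that
\begin{enumerate}[(a)]
\item every station lies in some $X'_i$, and the link leaving it is via the same $X'_i$;
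\item every $X'_i$ contains at least one and at most $w^2$ stations, counted with multiplicity.
\end{enumerate}
\end{lem}
\begin{proof}
Take the $X'_i$ from Lemma~\ref{lem:hall}. By (F2), each contains sets $A_i^0\To_t\dots\To_tA_i^{2\alpha+1}$ of size $t^c$, with links via $X'_i$. Define an acyclic digraph $G$ on the pairs $(i,a)$ with $0\le a\le2\alpha+1$, and call the pairs with a given $i$ a \emph{row}. The edges of $G$ are the \emph{steps} from $(i,a)$ to $(i,a+1)$, and the \emph{jumps} from $(i,a)$ to $(j,b+1)$ whenever $i<j$ and $d(A_i^a,A_j^b)\ge\eps$. For a jump, Lemma~\ref{lem:link} gives $t$-sets $A\subs A_i^a$ and $A'\subs A_j^b$ with $A\To_tA'\To_tA_j^{b+1}$. So, by passing to subsets, every path in $G$ yields a route that satisfies (a) and has between $1$ and $2\alpha+2$ stations in $X'_i$ for each row $i$ that the path meets, and none elsewhere. It remains to find $w$ paths that together meet all rows.

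Suppose that the vertices of each row $i$ are given a weight $y_i\ge0$, in such a way that every path has total weight at most $1$. We claim that $\sum y_i\le\alpha$. Let $\psi(x)\in[0,1]$ be the largest weight of a path ending at $x$. For a step $e$ in row $i$, let $e^-$ and $e^+$ be the values of $\psi$ at its tail and head, so that $e^+\ge e^-+y_i$. Consider only the rows with $y_i>0$, and write $e\succ e'$ if $e$ lies in an earlier row than $e'$ and $e^-\ge e'^+$. This is a partial order on the steps. Among any $\alpha+1$ steps from different rows, (F1) and (F4) give steps $e,e'$ with a jump from the tail of $e$ to the head of $e'$. Then $e'^+>e^-$, so these two steps are incomparable. Hence the steps can be split into $\alpha$ antichains.

Each row has $2\alpha+1$ steps, so we can assign it to an antichain containing three of them, say $e_1,e_2,e_3$ in this order. If a later row is assigned to the same antichain, with steps $e'_1,e'_2,e'_3$, then $e_2^+\le e_3^-<e_1'^+\le e_2'^-$. So the intervals $[e_2^-,e_2^+]$ of the rows assigned to one antichain are disjoint, and the claim follows.

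By linear programming duality, there are nonnegative weights $x_P$ on the paths of $G$, with sum at most $\alpha$, such that $\sum_Px_P|P\cap R|\ge1$ for every row $R$. In each row, select a vertex that lies on paths of total weight at least $1/(2\alpha+2)$. A set of selected vertices with no two on a common path has size at most $\alpha(2\alpha+2)=w$. By Dilworth's theorem, $w$ paths cover all selected vertices.
\end{proof}

In the setting of Lemma~\ref{lem:routes}, if $q\ll t$, then we can \emph{run $q$ chains along each route}, all of them disjoint. To do so, we greedily give each chain a block in every station of its route, and then a connecting block for every link. At most $4kqw^2$ vertices of each $X'_i$ are used, so there are always at least $t_0$ candidates left.

We now cover part of a set so that what remains is much sparser, everywhere, than the spare vertices. Fix $N$ with $\Delta\ll N$.

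\begin{lem}\label{lem:thin}
Let $M\ge N$ and $U\subs V$. There are $M^{O(1)}$ disjoint chains in $U$ with the following property. For every $N$-set $X\subs U$ of uncovered vertices, there is an $M$-set $Y$ of spare vertices of these chains with $I(Y)\subs I(X)$.
\end{lem}
\begin{proof}
Choose $\Delta\ll t\ll t'\ll N$ and $M\ll M'$, and repeat the following $M'$ times. Take a largest family of $t'$-sets of uncovered vertices of $U$ with pairwise disjoint intervals. Apply Lemma~\ref{lem:routes} to it, and run $2\Delta$ chains along each route. Every member of the family then contains at least $2\Delta$ new spare vertices.

Let $X$ be an $N$-set that is still uncovered at the end, and let $\theta=\min I(X)-1/2$ and $\theta'=\max I(X)+1/2$. As $X$ contains three $t'$-sets with disjoint intervals, in every round at least three intervals of the family meet $I(X)$. One of them lies inside $I(X)$. The corresponding set has fewer than $2\Delta$ vertices outside $W=V^+_\theta\cap V^-_{\theta'}$, so the round creates a spare vertex in $W$. Thus $W$ contains $M'$ spare vertices, and among them $M$-sets $Y_1,Y_2,Y_3$ with $I(Y_1)<I(Y_2)<I(Y_3)$. Since $Y_1$ is not $\theta$-low and $Y_3$ is not $\theta'$-high, we have $I(Y_2)\subs I(X)$.
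\end{proof}

\section{The partition}\label{sec:partition}

Let $\mathbb B_m$ be the complete binary tree with $m$ levels, viewed as the set of $0$--$1$ strings of length less than $m$. A \emph{strong subtree} of height $h$ is the image of a map $f\colon\mathbb B_h\to\mathbb B_m$ such that $f(\sigma i)$ extends $f(\sigma)i$ for $i\in\{0,1\}$, and the length of $f(\sigma)$ depends only on that of $\sigma$. A \emph{fork} is a strong subtree of height $2$, that is, a triple $(x,v,y)$ in which $x$ and $y$ lie on the same level, in the left and right subtrees of $v$. We use the finite form of Milliken's theorem \cite{Mil} (see also \cite{DK}): for all $h$ and $r$ there is an $m$ such that every $r$-colouring of the forks of $\mathbb B_m$ has a strong subtree of height $h$ whose forks all have the same colour.

\begin{lem}\label{lem:tree}
There is a constant $m$ with the following property. For every graph on $\mathbb B_m$ with independence number at most $\alpha$, and every $w$-colouring of its vertices, some fork $(x,v,y)$ is a triangle in which $x$ and $y$ have the same colour.
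\end{lem}
\begin{proof}
Classify the forks $(x,v,y)$ according to which of their three pairs are edges, and whether $x$ and $y$ have the same colour. Take a strong subtree of height $w+1$ whose forks are all of one class. In this subtree, any two vertices of the leftmost branch form the pair $xv$ of a fork, any two of the rightmost branch form a pair $vy$, and any two leaves form a pair $xy$. Each of these three sets has more than $w\ge\alpha$ vertices. So each spans an edge, and two leaves have the same colour.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $m$ from Lemma~\ref{lem:tree}, and set $\delta=16^{-m-1}$ and $\eps=\delta/(4(\alpha+1)^2)$. These depend only on $\alpha$. Let $q=6mN^{c^2}$, and choose $q\ll t\ll t'\ll M$.

We work in $m$ stages, starting with $U_1=V$. Stage $j$ sets aside some vertices of $U_j$ for later insertion, covers others by chains, and leaves a set $U_{j+1}$. It also produces at most $w$ $t$-routes, and a family $\cT_j$ of \emph{towers}. A tower $T\in\cT_j$ consists of
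\begin{itemize}
\item an interval $J(T)$, these intervals being disjoint for different towers in $\cT_j$;
\item a \emph{core}, which is a set of at least $t/2$ vertices in a station of a specified route of stage $j$;
\item a random labelling of $\mathbb B_j$ by vertices of $D$.
\end{itemize}
All cores will be disjoint, so each core vertex belongs to a well-defined route. The label of each node will be distributed as a mixture of uniform distributions on cores, whose stations have their intervals inside $J(T)$. Let $\mu_T$ be the distribution of the label of a uniformly random node. We will maintain the following property.
\begin{equation}\label{eq:sparse}
\text{For every $N$-set $X\subs U_{j+1}$ there is a tower $T\in\cT_j$ with $J(T)\subs I(X)$.}
\end{equation}

\medskip\noindent\emph{Step 1: setting vertices aside.}
This step is skipped for $j=1$. List $\cT_{j-1}$ as $T_1,T_2,\dots$ in the order of the intervals, and let $v\in U_j$. Say that $T_a$ is \emph{left-good} for $v$ if $\mu_{T_a}(N^+(v))\le\delta$, and \emph{right-good} if $\mu_{T_a}(N^-(v))\le\delta$. A \emph{slot} for $v$ is a pair $a<b$ such that $T_a$ is left-good, $T_b$ is right-good, and the towers strictly between them are neither. By taking a closest pair, we can find a slot between any left-good tower and any later right-good one.

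Call $v$ \emph{insertable} if it has a slot $(a,b)$ such that independent samples $x\sim\mu_{T_a}$ and $y\sim\mu_{T_b}$ satisfy
\begin{equation}\label{eq:insert}
\mathbb P\bigl(x\to v\to y,\ x\to y,\text{ and $x,y$ belong to the same route}\bigr)\ge\delta.
\end{equation}
We set aside all insertable vertices of $U_j$, and fix such a slot for each of them.

\medskip\noindent\emph{Step 2: chains and routes.}
Apply Lemma~\ref{lem:thin} to the rest of $U_j$. Let $S_j$ be the set of spare vertices of the resulting chains, and $U_{j+1}$ the set they leave uncovered. Take a largest family of $t'$-sets $X_1,\dots,X_r\subs S_j$ with $I(X_1)<\dots<I(X_r)$. The routes of stage $j$ are those given by Lemma~\ref{lem:routes} for this family.

\medskip\noindent\emph{Step 3: towers.}
We make one tower $T$ for each $i=2,5,8,\dots$ with $i<r$. Let $J(T)$ be the smallest interval containing $I(X_{i-1})$ and $I(X_{i+1})$, and pick a station $A\subs X'_i$ of one of the routes. For $j=1$, the core is $A$, and the only node of $\mathbb B_1$ gets a uniformly random label from $A$.

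For $j\ge2$, by \eqref{eq:sparse} there are towers $T^-,T^+\in\cT_{j-1}$ with $J(T^-)\subs I(X_{i-1})$ and $J(T^+)\subs I(X_{i+1})$. By (F4), the averages of $\mu_{T^-}(N^+(v))$ and $\mu_{T^+}(N^-(v))$ over $v\in A$ are less than $\eps\le\delta/4$. So for at least half of the vertices $v\in A$, the tower $T^-$ is left-good and $T^+$ is right-good. These vertices form the core of $T$, and for each of them we fix a slot $(a,b)$ between $T^-$ and $T^+$. To label $\mathbb B_j$, give the root a uniformly random vertex $v$ of the core. Then label its left and right subtrees by independent copies of the labellings of $T_a$ and $T_b$, where $(a,b)$ is the slot of $v$. Note that $J(T_a),J(T_b)\subs J(T)$.

To check \eqref{eq:sparse}, let $X\subs U_{j+1}$ have size $N$. By Lemma~\ref{lem:thin} and (F3), $I(X)$ contains seven disjoint intervals of $t'$-subsets of $S_j$. By the maximality of $r$, it meets at least seven of the $I(X_i)$. So it contains five consecutive ones, and hence some $J(T)$. This completes stage $j$.

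\begin{claim}\label{cl:end}
The family $\cT_m$ is empty, and so $|U_{m+1}|<N$.
\end{claim}
\begin{proof}
Suppose not, and consider the random labelling of a tower in $\cT_m$. Its labels are distinct, because different nodes use the cores of different towers. Number the routes of each stage by $1,\dots,w$, and colour each node with the number of the route of its label. By Lemma~\ref{lem:tree}, there is always a fork whose labels $x,v,y$ are pairwise adjacent, with $x$ and $y$ on the same route.

Now fix a fork, and condition on its label $v$, with slot $(a,b)$. Then $x$ and $y$ are independent, and their distributions are at most $2^m\mu_{T_a}$ and $2^m\mu_{T_b}$ pointwise. So each of $v\to x$ and $y\to v$ has probability at most $2^m\delta$. By (F4), $y\to x$ has probability at most $\eps$. As $v$ was not set aside, the event in \eqref{eq:insert} has probability at most $4^m\delta$ for these $x$ and $y$. Hence this fork has the property above with probability at most $4^{m+1}\delta$. There are fewer than $4^m$ forks, and $4^{2m+1}\delta<1$, a contradiction.
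\end{proof}

It remains to cover the vertices that were set aside. For each such vertex $v$, with slot $(a,b)$, averaging in \eqref{eq:insert} gives cores $A_v$ and $A'_v$ on a common route such that at least $\delta|A_v||A'_v|$ edges go from $A_v\cap N^-(v)$ to $A'_v\cap N^+(v)$. Their stations have intervals inside $J(T_a)$ and $J(T_b)$. By (F3), intervals increase along a route, so the station of $A_v$ comes first. Call the part of the route between these two stations, including both, the \emph{segment} of $v$.

\begin{claim}\label{cl:overlap}
Every station of a route lies in at most $q$ segments.
\end{claim}
\begin{proof}
Fix a stage $j\ge2$, and list $\cT_{j-1}$ as in Step 1. For $b'\in\{a',a'+1\}$, let
\[ Z(a',b')=\{v\in U_j:\mu_{T_{a'}}(N^-(v))\ge\delta\text{ and }\mu_{T_{b'}}(N^+(v))\ge\delta\}. \]
We first show that $Z=Z(a',b')$ has fewer than $N^{c^2}$ vertices. Suppose otherwise. Some core $A$ with $I(A)\subs J(T_{a'})$ has $d(A,Z)\ge\delta$. By Lemma~\ref{lem:link} and (F3), there is an $N^c$-set $Z'\subs Z$ with $\min I(Z')>\min J(T_{a'})$. In the same way, $Z'$ has an $N$-subset $X$ with $\max I(X)<\max J(T_{b'})$. Then $I(X)$ contains no interval $J(T)$ with $T\in\cT_{j-1}$, contradicting \eqref{eq:sparse}.

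Now take a point $p$ in the interval of the given station. If this station lies in the segment of a vertex $v$ set aside at stage $j$, with slot $(a,b)$, then $\min J(T_a)\le p\le\max J(T_b)$. So $a\le e\le b$, where $e$ is the last index with $\min J(T_e)\le p$. If $b=a+1$, then $v\in Z(a,b)$ by \eqref{eq:insert}. Otherwise there is an index $a'$ with $a<a'<b$ and $|a'-e|\le1$, and $v\in Z(a',a')$ by the definition of a slot. So $v$ lies in one of at most six sets $Z(a',b')$ determined by $e$. Summing over the stages proves the claim.
\end{proof}

By Claim~\ref{cl:overlap}, the segments on each route can be split into $q$ classes, each consisting of disjoint segments. We run one chain along the route for each class, except that it skips the inside of every segment in its class. For the segment of $v$, the chain uses blocks $L_v\subs A_v\cap N^-(v)$ and $R_v\subs A'_v\cap N^+(v)$ with $L_v\to R_v$, and we insert $v$ between them. The result is still a $k$-path.

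We choose the blocks $L_v$ and $R_v$ first, and all other blocks greedily as before. At most $4kqw^2\le\delta t/8$ vertices of any core are ever used. So at least $\delta|A_v||A'_v|/2$ edges always remain between the unused vertices of $A_v\cap N^-(v)$ and those of $A'_v\cap N^+(v)$. These two sets thus have size at least $\delta t/4\ge t_0^c$ and density at least $\delta/2\ge\eps$, and Lemma~\ref{lem:link} provides $L_v$ and $R_v$.

This gives at most $mwq$ disjoint $k$-paths, which cover all vertices that were set aside and otherwise use only vertices of $S_1\cup\dots\cup S_m$. What is left of each chain from Step 2 therefore still spans a $k$-path. Finally, by Claim~\ref{cl:end}, we can cover $U_{m+1}$ with fewer than $N$ single vertices. Together with the paths that cover the absorbers, we have used at most
\[ \alpha+mM^{O(1)}+mwq+N=2^{O(k)} \]
$k$-paths.
\end{proof}

\end{document}
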